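# Exact topological boundaries and spin-orbit driven reentrance in non-Hermitian p-wave Kitaev chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we determine the topological phase diagram of the spinful p-wave Kitaev chain with Rashba spin-orbit coupling (RSOC) in the potential $\mu+i\gamma+V\cos(2\pi\alpha n+\theta+ih)$. The boundary was known on the two slices $V=0$ and $\mu=\gamma=0$, where RSOC can only destroy the topological phase. We obtain it for arbitrary $\mu,\gamma,V,h$ and every irrational $\alpha$, and find that RSOC acts very differently away from those slices. At $\gamma=0$ it strictly widens the outer boundary in $\mu$, so it can make a trivial chain topological. In the Hermitian limit, a single sweep of the RSOC can cross infinitely many topological transitions. For Diophantine $\alpha$, including the inverse golden ratio, we prove that such a cascade occurs at uncountably many $\mu$ if and only if $\gamma=h=0$ and $2J\le V<2(J+\Delta)$, where $J$ is the hopping and $\Delta<J$ the pairing. In this range of $V$, any non-Hermiticity leaves finitely many transitions, although their number can be arbitrarily large. All results are analytical.

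## I. INTRODUCTION

The Kitaev chain [1] is the simplest superconductor with Majorana zero modes (MZMs) at its ends. In a non-uniform potential, these modes survive when the pairing overcomes the Lyapunov exponent of an associated normal chain [2,3]. For a Hermitian quasiperiodic potential of zero mean, the threshold is $V=2(J+\Delta)$ [3,4]. Non-Hermitian (NH) versions of the spinless chain were studied in Refs. [5,6].

Realistic wires also have RSOC. Shahab, Chakrabarty and Datta [7] added a Rashba term of strength $\alpha_z$ to the spinful NH chain and identified the effective pairing $\bar\Delta=\sqrt{\Delta^2-\alpha_z^2}$. They obtained the topological regions

$$\frac{\mu^2}{4J^2}+\frac{\gamma^2}{4\bar\Delta^2}<1\quad(V=0),\qquad Ve^{|h|}<2(J+\bar\Delta)\quad(\mu=\gamma=0).\tag{1}$$

Both regions shrink as $\alpha_z$ grows.

Less is known when the uniform and quasiperiodic terms act together. In the Hermitian spinless chain, DeGottardi, Sen and Vishveshwara [3] found that the phase diagram inherits the Hofstadter pattern, with topological regions that merge as the pairing grows. Fractal phase diagrams were studied further in Ref. [8]. Finite sequences of reentrant transitions have been reported in modulated nanowires [9] and, recently, in long-range Kitaev and Su-Schrieffer-Heeger chains [10,11]. To our knowledge, an infinite sequence of transitions driven by RSOC or pairing at fixed potential has not been established.

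Here we obtain four results. First, we derive one criterion for the whole family of potentials, which contains both parts of Eq. (1). It combines the methods of Refs. [2,3,7] with Avila's global theory [12]. Second, we show that RSOC moves the outer boundary at $\gamma=0$ outward. Third, we prove that RSOC drives an infinite cascade of transitions, which accumulates on the second boundary in Eq. (1). This is our main result. Finally, we show that the conditions on $V$, $\gamma$ and $h$ for the cascade are sharp.

Section II introduces the model. Section III defines the winding number and lists the published results that we use. Section IV derives the four results, and Sec. V concludes. Two estimates are proved in the appendices.

## II. RSOC IN THE SPINFUL p-WAVE KITAEV CHAIN

### A. Model Hamiltonian

We study the Hamiltonian of Ref. [7],

$$\mathcal H=\sum_n\Big[J\sum_\sigma c^\dagger_{n+1,\sigma}c_{n,\sigma}+\Delta\sum_{\sigma\ne\sigma'}c^\dagger_{n+1,\sigma}c^\dagger_{n,\sigma'}-\alpha_z\sum_{\sigma,\sigma'}c^\dagger_{n+1,\sigma}(i\sigma_y)_{\sigma\sigma'}c_{n,\sigma'}+\text{H.c.}\Big]+\sum_{n,\sigma}V'_n\,c^\dagger_{n,\sigma}c_{n,\sigma},$$

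with the potential

$$V'_n=z+V\cos(n\omega+\theta+ih),\qquad z=\mu+i\gamma,\quad \omega=2\pi\alpha.\tag{2}$$

Throughout, $\alpha$ is irrational, $V>0$, $\alpha_z\ge0$ and $0<\Delta<J$. Angular brackets denote the average over $\theta$. The letters $c$ and $C$ denote positive constants.

### B. Real-space representation

Let $(S\psi)_n=\psi_{n+1}$, and let $\tau_{x,y,z}$ be the Pauli matrices in particle-hole space. The Bogoliubov-de Gennes operator is [7]

$$H_{BdG}=[J(S+S^\dagger)+V']\tau_z+i(S-S^\dagger)(\Delta\sigma_x\tau_y+\alpha_z\sigma_y\tau_z).$$

### C. Pseudo-spin representation

The decoupling of Ref. [7] can be written as an operator identity. We have

$$\tau_zH_{BdG}=J(S+S^\dagger)+V'+(S-S^\dagger)M,\qquad M=\Delta\sigma_x\tau_x+i\alpha_z\sigma_y .$$

The matrix $M$ is traceless and $M^2=\bar\Delta^2$. For $\alpha_z\ne\Delta$, diagonalizing $M$ turns $\tau_zH_{BdG}$ into $D\oplus D\oplus D^T\oplus D^T$, where

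$$D=(J+\bar\Delta)S+(J-\bar\Delta)S^\dagger+V'=t(e^{g}S+e^{-g}S^\dagger)+V',\qquad t=\sqrt{J^2-\bar\Delta^2}.\tag{3}$$

Here $te^{\pm g}=J\pm\bar\Delta$, so $g$ is positive for $\alpha_z<\Delta$ and imaginary for $\alpha_z>\Delta$. At $\alpha_z=\Delta$ one obtains a block-triangular form with the same diagonal blocks and $g=0$. The change of basis acts within each site, so it also applies to open chains.

## III. TOPOLOGY IN THE NON-HERMITIAN CHAIN

### A. The real-space winding number

We call the chain *gapped* if $H_{BdG}$, or equivalently $D$, is invertible on the infinite lattice for every $\theta$. This is a point gap at zero energy. The blocks $D$ and $D^T$ wind in opposite directions, so we use the winding number of one block. With $X$ the position operator,

$$W=\big\langle([D,X]D^{-1})_{00}\big\rangle=t\big\langle e^{g}(D^{-1})_{1,0}-e^{-g}(D^{-1})_{-1,0}\big\rangle.\tag{4}$$

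For a uniform chain this is the usual winding of $D(k)$. We call the chain *topological* if it is gapped and $W=1$. An MZM is a square-summable zero-energy solution on the half-line $n\ge1$.

### B. Results used from the literature

The Harper operator $H_t=t(S+S^\dagger)+V\cos(n\omega+\theta)$ has a $\theta$-independent spectrum $\Sigma_t$. Its density of states $dN_t$ is even, has no atoms, and has support $\Sigma_t$. Applying $H_t$ at $\theta=0$ to the state on site $0$ shows that $\max\Sigma_t\ge\sqrt{V^2+2t^2}>V$. Define

$$G_t(z)=\int\ln|z-E|\,dN_t(E).\tag{5}$$

This function is real-analytic in $(t,z)$ when $z\notin\Sigma_t$. By the Thouless formula, $G_t(z)-\ln t$ is the Lyapunov exponent of $H_t$ at energy $\pm z$. We use the following theorems.

- **(F1)** $G_t(z)$ is jointly continuous in $t,z,V$. It equals $\ln\max(t,V/2)$ on $\Sigma_t$ and is larger elsewhere [13]. The Lyapunov exponent is at least $\ln|V/2t|$, also for complex $t$ [14].
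- **(F2)** $\Sigma_t$ is a Cantor set [15]. By gap labelling, each bounded gap has its own integer label $k\ne0$, with $N_t=k\alpha \bmod 1$ in that gap.
- **(F3)** For an analytic $SL(2,\mathbb C)$ cocycle, the Lyapunov exponent is a convex, piecewise linear function of the imaginary phase $h$, with integer slopes. Where it is positive and locally affine, the cocycle is uniformly hyperbolic [12].
- **(F4)** If $V=2t$, then $H_t$ has no eigenvalue for any $\theta$ [16].
- **(F5)** Let $V<2t$, and let $\alpha$ be Diophantine: $\operatorname{dist}(k\alpha,\mathbb Z)\ge c|k|^{-p}$ for some $p$ and all $k\neq 0$. Then $N_t$ is $\tfrac12$-Hölder continuous [17], and the gap with label $k$ has length at most $Ce^{-2\kappa|k|}$ for some $\kappa>0$ [18].

## IV. RESULTS AND DISCUSSIONS

### A. Case-i: arbitrary $\mu$, $\gamma$, $V$ and $h$

#### 1. The transfer matrix and the Lyapunov exponent

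Put $\psi_n=e^{-gn}u_n$ in $D\psi=0$, or $\psi_n=e^{gn}u_n$ in $D^T\psi=0$, as in Refs. [2,3]. Both equations become

$$t(u_{n+1}+u_{n-1})+V'_nu_n=0,\qquad T_n=\begin{pmatrix}-V'_n/t&-1\\1&0\end{pmatrix}.\tag{6}$$

Let $L$ be the Lyapunov exponent of the matrices $T_n$. We compute it as in Refs. [12,19].

The substitution $(n,\theta,h)\to(-n,-\theta,-h)$ preserves Eq. (2). Reversing a product of the $T_n$ preserves its norm, since $T_n^T=\sigma_zT_n\sigma_z$. Hence $L$ is even in $h$. For large $|h|$ the upper left entry dominates, and $L=\ln(V/2t)+|h|+o(1)$. By (F3), the slope for $h>0$ is therefore $0$ or $1$. This gives

$$L=\Lambda-\ln t,\qquad \Lambda=\max\{G_t(z),\ \ln(V/2)+|h|\}.\tag{7}$$

For $\alpha_z<\Delta$ it follows that $L-g=\Lambda-\ln(J+\bar\Delta)$.

#### 2. Zero modes and the winding number

*The case $L<g$.* Products of $n$ transfer matrices, and their inverses, have norm at most $C_\epsilon e^{(L+\epsilon)n}$, uniformly in $\theta$ [20]. Every solution of $D\psi=0$ therefore decays to the right, and every nonzero one grows to the left. For $D^T$ the directions are reversed. Imposing $\psi_0=0$ leaves one MZM for each copy of $D$ and none for $D^T$.

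On the infinite lattice, $D\psi=\delta_m$ has a solution with $\psi_n=0$ for $n\le m$ and $\psi_{m+1}=e^{-g}/t$. It decays exponentially, uniformly in $m$ and $\theta$. Since $D$ is injective, these solutions form its bounded inverse. Equation (4) gives $W=1$.

*The case $L>g>0$.* Let $A$ be the set of $\theta$ for which the solution with $u_0=0$, $u_1=1$ is square-summable on $n\ge1$. Suppose $A$ has positive measure. By Poincaré recurrence, there is an $n\ge1$ such that $\theta$ and $\theta+n\omega$ both lie in $A$ for a set of $\theta$ of positive measure. Constancy of the Wronskian makes the square-summable solution unique up to a factor, so $u_n(\theta)=0$ on that set. This is impossible, because $u_n$ is a nonzero trigonometric polynomial.

Thus $A$ has measure zero. By the Oseledets theorem, this solution grows at rate $L>g$ for almost every $\theta$, and there is no MZM.

For almost every $\theta$ there are also independent solutions $u^\pm$ that decay at rate $L$ as $n\to\pm\infty$. They give a symmetric Green's function $\mathcal G_{nm}\propto u^-_{\min(n,m)}u^+_{\max(n,m)}$ for Eq. (6). The sequence $e^{-g(n-m)}\mathcal G_{nm}$ is square-summable in $n$ and solves $D\psi=\delta_m$. If the chain is gapped, it equals $(D^{-1})_{nm}$, and

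$$W=t\langle \mathcal G_{1,0}-\mathcal G_{-1,0}\rangle=0$$

by symmetry and translation of $\theta$.

The chain is indeed gapped if the two entries of the maximum in Eq. (7) differ. In that case (F3) gives uniform hyperbolicity, so $\mathcal G$ decays uniformly at every rate below $L$. Moreover, each nonzero solution grows at rate $L$ in some direction, so $D$ is injective.

*The case $L=g>0$.* If the chain were gapped, $W$ would be continuous under small changes of $g$ at fixed $t$. But $W$ equals $1$ on one side and $0$ on the other, so the gap is closed.

*The case $\alpha_z\ge\Delta$.* Now $|e^{g}|=1$. The proof that $A$ has measure zero still applies and excludes MZMs for almost every $\theta$. The substitution leading to Eq. (6) is unitary, so symmetry again gives $W=0$ whenever the chain is gapped.

#### 3. The phase boundary

We have proved the following.

**Result 1.** *The chain is topological if and only if $\alpha_z<\Delta$ and*

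$$\boxed{\ \max\Big\{G_t(\mu+i\gamma),\ \ln\frac V2+|h|\Big\}<\ln(J+\bar\Delta),\qquad t=\sqrt{J^2-\Delta^2+\alpha_z^2}.\ }\tag{8}$$

*It then has exactly two MZMs for every $\theta$. At equality the gap closes. If the inequality is reversed, or if $\alpha_z\ge\Delta$, there is no MZM for almost every $\theta$, and $W=0$ wherever it is defined.*

Both parts of Eq. (1) follow. As $V\to0$, $G_t(\beta+t^2/\beta)\to\ln|\beta|$ for $|\beta|\ge t$. The circle $|\beta|=J+\bar\Delta$ maps to the ellipse with semi-axes $2J$ and $2\bar\Delta$. For $z=0$, note that $N_t(0)=1/2$ is not a gap value in (F2). Hence $0\in\Sigma_t$, and (F1) reduces Eq. (8) to $Ve^{|h|}<2(J+\bar\Delta)$.

Equation (8) also shows that $h$ does not deform the topological region in the $(\mu,\gamma)$ plane. The region stays fixed until $Ve^{|h|}=2(J+\bar\Delta)$, and then disappears all at once.

### B. Case-ii: $\gamma=0$ and $|\mu|>V$

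Since $G_t$ is even, we take $\mu>V$. Define

$$s=1/t,\qquad w_n=\mu+V\cos(n\omega+\theta)>0,\qquad K_s=sw-S-S^\dagger .$$

The parameter $s$ decreases as $\alpha_z$ increases, and $Js=\cosh g$. The map $u_n\to(-1)^nu_n$ turns $K_s$ into $s(\mu+H_t)$, so $K_s$ has spectrum $s(\mu-\Sigma_t)$. The Lyapunov exponent of $K_su=0$ is

$$\ell(s)=G_t(\mu)+\ln s=\langle(\ln|K_s|)_{00}\rangle .$$

The condition on $G_t$ in Eq. (8) reads $\ell<g$.

When $R=K_s^{-1}$ exists, the solutions $u^\pm$ decaying at $\pm\infty$ give

$$R_{nm}=R_{mn}=\frac{u^-_nu^+_m}{u^-_1u^+_0-u^-_0u^+_1}\quad(n\le m),\qquad \ell'(s)=\langle w_0R_{00}\rangle.\tag{9}$$

#### 1. The outer boundary

Assume $\alpha_z<\Delta$ and $Ve^{|h|}<2(J+\bar\Delta)$. Above $\Sigma_t$, the function $G_t(\mu)$ increases from $\ln\max(t,V/2)$ to infinity. The largest $\mu$ on the phase boundary is therefore the unique $\mu_c>\max\Sigma_t$ at which $\ell=g$.

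At this point $K_s$ is positive definite, with negative nearest-neighbor entries. Its inverse has positive entries, so we can choose $u^\pm>0$. Define $\eta_n>0$ by

$$e^{2\eta_n}=\frac{u^-_{n+1}u^+_n}{u^-_nu^+_{n+1}} .$$

Then $\langle\eta_0\rangle=\ell$ and $R_{01}=1/(e^{2\eta_0}-1)$. Using $sw=K_s+S+S^\dagger$ in Eq. (9), and then Jensen's inequality, we find

$$s\ell'(s)=1+2\langle R_{01}\rangle=\langle\coth\eta_0\rangle\ge\coth\ell.\tag{10}$$

Equality would make $R_{n,n+1}=r$ constant. Then $sw_nR_{nn}=1+2r$ and $R_{nn}R_{n+1,n+1}=r(1+r)$, so $w_nw_{n+1}$ would be constant. This is false for $V>0$, and the inequality is strict.

Since $sg'(s)=\coth g$, we get $\partial_s(\ell-g)>0$ at $\mu_c$. Also $\partial_\mu\ell>0$ there, so $d\mu_c/ds<0$.

**Result 2.** *Let $\gamma=0$. On the whole range of $\alpha_z$ in which a topological phase exists, $\mu_c$ is strictly increasing in $\alpha_z$. A chain with $\mu_c(0)<|\mu|<\mu_c(\alpha_z)$ is trivial without RSOC. If $|\mu|$ is also close enough to $\mu_c(\alpha_z)$ to exceed $\max\Sigma_t$, the chain is topological at coupling $\alpha_z$.*

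This monotonicity is a quasiperiodic counterpart of Levinger's theorem that symmetrizing a nonnegative matrix does not lower its spectral radius [21].

#### 2. The infinite cascade

Now let $h=0$ and $2J\le V<2(J+\Delta)$. By Result 1, a topological phase exists only for

$$\alpha_z<\alpha_c=\sqrt{\Delta^2-(V/2-J)^2}.\tag{11}$$

Let $t_c$ and $s_c$ be the values at $\alpha_c$, so that $\alpha_z\uparrow\alpha_c$ means $s\downarrow s_c$. Put

$$\mathcal C=\Sigma_{t_c}\cap(V,\infty).$$

This set is nonempty, locally compact and has no isolated points. Call $\mu\in\mathcal C$ a *lower edge* if some interval $(\mu,\mu+\delta)$ misses $\Sigma_{t_c}$. By (F2), the lower edges form a countable dense subset of $\mathcal C$.

*Step 1. If $\mu\in\mathcal C$ is not a lower edge, topological values of $s$ accumulate at $s_c$.*

Let $\nu_s$ be the integrated density of states of $K_s$, and put $\epsilon=s-s_c>0$. From $K_s=K_{s_c}+\epsilon w$ we get

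$$\nu_{s_c}\big(-\epsilon(\mu+V)\big)\le\nu_s(0)\le\nu_{s_c}\big(-\epsilon(\mu-V)\big)<\nu_{s_c}(0).$$

The last inequality is strict because the spectrum of $K_{s_c}$ accumulates at $0$ from below. Thus $\nu_s(0)$ tends to $\nu_{s_c}(0)$ without reaching it, and is not constant on any interval $(s_c,s_c+\delta)$.

However, $\nu_s(0)$ is locally constant where $K_s$ is invertible. Each such interval therefore contains an $s$ with $\mu\in\Sigma_t$. At that point (F1) gives $G_t(\mu)=\ln(V/2)<\ln(J+\bar\Delta)$, so the chain is topological.

*Step 2. If $\mu$ is a lower edge, values of $s$ with $\ell>g$ accumulate at $s_c$.*

The operator $K_{s_c}$ has no spectrum in some interval $(-\delta,0)$. The spectrum of $K_s$ lies within $\epsilon V$ of the spectrum of $K_{s_c}+\epsilon\mu$. Since $\mu>V$, there is an $s_1>s_c$ such that

$$K_s\text{ is invertible and }K_s^{-1}\ge-C\qquad(s_c<s\le s_1).\tag{12}$$

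Suppose first that $V>2J$. We can write $K_s=w^{1/2}(s-B)w^{1/2}$, where $B=w^{-1/2}(S+S^\dagger)w^{-1/2}$ is a self-adjoint Jacobi matrix. The Thouless formula for $B$ shows that $\ell$ is harmonic in complex $s$ off the spectrum of $B$. Hence

$$\Phi(s)=\ell(s)-\ln|sV/2|$$

is harmonic in a small disc around $s_c$, slit along the real axis to the left of $s_c$. By (F1) it is nonnegative there and positive at real points, so it is positive throughout.

The map $s\mapsto\sqrt{s-s_c}$ sends the slit disc to a right half-disc. Harnack's inequality, applied in a disc tangent to the imaginary axis at the origin, gives $\Phi(s)\ge c\sqrt{s-s_c}$ for real $s\downarrow s_c$.

At $s_c$ we have $\bar\Delta=V/2-J>0$, so $\bar\Delta$ is smooth in $s$ there. It follows that

$$\ell-g=\Phi(s)-\ln\frac{2(J+\bar\Delta)}{V}\ge c\sqrt{s-s_c}-C(s-s_c)>0$$

for all small $s-s_c>0$.

At $V=2J$ this argument is not enough, because $g=\operatorname{arccosh}(Js)$ is itself of order $\sqrt{s-s_c}$. Appendix A proves that in this case

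$$\limsup_{s\downarrow s_c}\frac{\ell(s)}{\sqrt{s-s_c}}=\infty.\tag{13}$$

Since $g\le\sqrt{2J(s-s_c)}$, this completes Step 2.

*Step 3. Both behaviors occur at the same $\mu$.*

Let $O_j$ be the set of $\mu\in\mathcal C$ for which $\ell>g$ at some $s\in(s_c,s_c+1/j)$. It is open in $\mathcal C$ by (F1) and dense by Step 2. Remove the countably many lower edges from $\bigcap_jO_j$. By Baire's theorem, the remainder is a dense $G_\delta$ subset of $\mathcal C$, and it is uncountable.

At each of its points, topological values of $s$ accumulate at $s_c$ by Step 1, and so do values with $\ell>g$. At the latter, $G_t(\mu)>\ln(J+\bar\Delta)>\ln(V/2)$. By Sec. IV A, the chain is then gapped with $W=0$.

**Result 3.** *Let $\alpha$ be any irrational number, $\gamma=h=0$ and $2J\le V<2(J+\Delta)$. For every $\mu$ in an uncountable, dense $G_\delta$ subset of $\mathcal C$, the chain alternates infinitely often between gapped phases with $W=1$ and $W=0$ as $\alpha_z$ increases to $\alpha_c$.*

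### C. Case-iii: limits of the cascade

Let $\mathcal N$ be the number of topological windows, that is, of connected components of the set of $\alpha_z\ge0$ at which the chain is topological. Put

$$\Psi(\bar\Delta)=G_t(z)-\ln(J+\bar\Delta),\qquad I=\big[\max(0,\tfrac12Ve^{|h|}-J),\ \Delta\big].$$

By Result 1, the windows are the components of $\{\Psi<0\}$ in $I$ with its left endpoint removed. If $Ve^{|h|}\ge2(J+\Delta)$, there are none.

Call a point of $I$ *regular* if $\Psi\ne0$ there or $z\notin\Sigma_t$. Near a regular point, $\Psi$ has a fixed sign or is analytic, so $\{\Psi<0\}$ has at most two components nearby. By compactness, windows can accumulate only at a point that is not regular. By (F1), such a point has

$$\gamma=0,\qquad J+\bar\Delta=\max(t,V/2).\tag{14}$$

#### 1. Non-Hermitian potentials

Equation (14) is impossible if $\gamma\ne0$. It is also impossible if $h\ne0$ and $Ve^{|h|}>2J$, since then $J+\bar\Delta\ge Ve^{|h|}/2>\max(t,V/2)$ on $I$. In both cases $\mathcal N$ is finite.

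It can nevertheless be arbitrarily large. Take parameters as in Result 3, and choose $2m$ values of $\alpha_z$ at which $L<g$ and $L>g$ alternately. By (F1) and Eq. (7), these strict inequalities survive small changes of $(\mu,\gamma,V,h)$.

#### 2. Weak potentials

For $V<2J$, Eq. (14) forces $\bar\Delta=0$, and this point fails to be regular only if $\mu\in\Sigma_J$. Let $\alpha$ be Diophantine. Suppose that $\mu\in\Sigma_J$ is not a gap edge, where we count $\pm\max\Sigma_J$ as gap edges. Appendix B proves that

$$n(r):=N_J(\mu+r)-N_J(\mu-r)=o(\sqrt r)\qquad(r\to0).\tag{15}$$

Put $\epsilon=\|H_t-H_J\|=2(J-t)\le2\bar\Delta^2/J$. By the min-max principle, corresponding quantiles of $dN_t$ and $dN_J$ differ by at most $\epsilon$. Since $G_J(\mu)=\ln J$,

$$G_t(\mu)-\ln J\le\int\ln\Big(1+\frac{\epsilon}{|\mu-E|}\Big)dN_J(E)=\int_0^\infty\frac{n(\epsilon x)}{x(1+x)}\,dx=o(\sqrt\epsilon)=o(\bar\Delta).$$

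Here we used dominated convergence with $n(r)\le C\sqrt r$. Hence $\Psi\le-\bar\Delta/J+o(\bar\Delta)<0$ for all small $\bar\Delta>0$, and windows do not accumulate.

**Result 4.**

*(a) For every irrational $\alpha$, $\mathcal N$ is finite if $\gamma\ne0$, or if $h\ne0$ and $Ve^{|h|}>2J$.*

*(b) For every $m$, each parameter point of Result 3 has a neighborhood in $(\mu,\gamma,V,h)$ on which $\mathcal N\ge m$.*

*(c) For Diophantine $\alpha$ and $V<2J$, $\mathcal N$ is finite, except possibly when $\mu$ is one of the countably many gap edges of $\Sigma_J$.*

*Consequently, for Diophantine $\alpha$, the set of $\mu$ with $\mathcal N=\infty$ is uncountable if and only if*

$$\gamma=h=0\quad\text{and}\quad 2J\le V<2(J+\Delta).\tag{16}$$

## V. CONCLUSIONS

Equation (8) gives the topological boundary of the Rashba Kitaev chain when a chemical potential, uniform gain or loss, and a complex quasiperiodic potential act together. It contains the two boundaries of Ref. [7], but their monotonic dependence on RSOC is special to those slices. RSOC can create MZMs, and in the range (16) it can create and destroy them infinitely many times. Non-Hermiticity cuts this cascade off, while any prescribed number of its steps survives small perturbations. Since only $\bar\Delta$ enters the derivations, the same statements hold for the spinless chain with the pairing as the control parameter.

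Two questions remain open. We have not decided whether cascades occur for $|\mu|\le V$ in the range (16), nor excluded them at the gap edges in Result 4(c).

## Appendix A: Gap edges at $V=2J$

Here we prove Eq. (13). Set $J=1$, so that $s_c=1$ and $V=2$. Suppose, for contradiction, that

$$\ell(s)\le C\sqrt{s-1}\qquad(1<s\le s_1).\tag{A1}$$

We construct a solution at $s=1$ that is square-integrable in $\theta$, in the spirit of Ref. [22]. Aubry duality then contradicts (F4). All constants below are uniform in $\theta$ and in $1<s\le(1+s_1)/2$.

**a. The two decaying directions.** By Eq. (12), the real solutions $u^\pm$ exist for all $\theta$, and their directions depend continuously on $(s,\theta)$. Normalize them by $(u^\pm_1,u^\pm_0)=(\cos\phi^\pm_s,\sin\phi^\pm_s)$, with continuous angles and $0<\phi^+_s-\phi^-_s<\pi$. Their Wronskian is

$$d_s(\theta)=\sin(\phi^+_s-\phi^-_s)>0 .$$

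The Sturm identities

$$\partial_s\phi^+_s=\sum_{n\ge1}w_n(u^+_n)^2,\qquad\partial_s\phi^-_s=-\sum_{n\le0}w_n(u^-_n)^2$$

show that the angles approach each other monotonically as $s\downarrow1$. Both therefore converge pointwise. The identities also give

$$\phi^-_s<\phi^+_s<\phi^+_{s_1}<\phi^-_s+\pi.\tag{A2}$$

**b. A bound on $\langle d_s\rangle$.** Let $\chi$ be the solution $u^+$ at $s_1$, and define

$$\Omega^\pm_n=u^\pm_{n+1}\chi_n-u^\pm_n\chi_{n+1},\qquad\rho(\theta)=\frac{\Omega^-_0\,\Omega^+_{-1}}{\Omega^-_{-1}\,\Omega^+_0}.$$

By Eq. (A2), $\Omega_0^\pm>0$. The vectors $(u^\pm_{n+1},u^\pm_n)$ are multiples of the normalized vectors at phase $\theta+n\omega$. The two multipliers have the same sign, because the Wronskian is conserved and positive. Hence $\Omega^-_n\Omega^+_n>0$ for all $n$, and $\rho>0$.

The product $\prod_{n=1}^m\rho(\theta+n\omega)$ telescopes to a constant times $\Omega^-_m/\Omega^+_m$, which grows at rate $2\ell$. Thus $\langle\ln\rho\rangle=2\ell>0$.

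The difference equations give $\Omega^\pm_{-1}=\Omega^\pm_0+(s_1-s)w_0u^\pm_0\chi_0$. Substituting this,

$$\rho-1=\frac{(s_1-s)\,w_0\,\chi_0^2\,d_s}{\Omega^-_{-1}\Omega^+_0}.$$

The denominator is bounded, continuous in $\theta$ and never zero. Its sign is positive, since $\langle\ln\rho\rangle>0$. Therefore $\ln\rho\ge c\chi_0^2d_s$.

The transfer matrices are bounded and have determinant one. This gives $d_s(\theta+\omega)\ge c\,d_s(\theta)$ and $\chi_0^2(\theta)+\chi_0^2(\theta+\omega)\ge c$. Adding the bounds on $\ln\rho$ at $\theta$ and $\theta+\omega$ and averaging, we obtain

$$\langle d_s\rangle\le C\ell(s)\le C\sqrt{s-1}.\tag{A3}$$

**c. A bound on $\langle1/d_s\rangle$.** The $2\times2$ matrix $u^-_nu^+_m/d_s$, with $n,m\in\{0,1\}$, has Frobenius norm $1/d_s$. By Eq. (9), its entries are $R_{00}$, $R_{01}$, $R_{01}+1$ and $R_{11}$. Since $R+C\ge0$ by Eq. (12), we have $1/d_s\le R_{00}+R_{11}+C$. Together with $w_0\ge\mu-V>0$ and Eq. (9), this yields

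$$\langle1/d_s\rangle\le C(1+|\ell'(s)|).$$

By Eq. (A1) and the mean value theorem on intervals $[1+\epsilon,1+2\epsilon]$, there is a sequence $s_j\downarrow1$ with $|\ell'(s_j)|\le C/\sqrt{s_j-1}$. Along it,

$$\langle1/d_{s_j}\rangle\le C/\sqrt{s_j-1}.\tag{A4}$$

**d. The limiting solution.** Put $f_j=(\sqrt{s_j-1}/d_{s_j})^{1/2}$. Equations (A3) and (A4) give $\langle f_j^{-2}\rangle\le C$ and $\langle f_j^2\rangle\le C$. Jensen's inequality then gives $\langle f_j\rangle\ge c$. A subsequence therefore converges weakly in $L^2$ to some $f\ne0$.

Let $v^\pm_s=(\cos\phi^\pm_s,\sin\phi^\pm_s)^T$. These vectors are $4\pi$-periodic in $\theta$. With $w(\theta)=\mu+2\cos\theta$, define

$$T_s(\theta)=\begin{pmatrix}s\,w(\theta+\omega)&-1\\1&0\end{pmatrix},\qquad a^\pm_s=|T_sv^\pm_s| .$$

Then $T_sv^+_s(\theta)=\varsigma\,a_s^+v^+_s(\theta+\omega)$, where the sign $\varsigma$ is independent of $(s,\theta)$ by continuity. Since $\det T_s=1$, we have $d_s(\theta)=a_s^+a_s^-\,d_s(\theta+\omega)$. Hence

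$$f_j(\theta+\omega)=\sqrt{a^+_{s_j}a^-_{s_j}}\;f_j(\theta).$$

By Eq. (A3), $v^+_s$ and $v^-_s$ have the same limit $v$ almost everywhere. So $a^\pm_{s}\to a=|T_1v|$ boundedly almost everywhere, and the weak limit obeys $f(\theta+\omega)=a(\theta)f(\theta)$.

The nonzero $L^2$ function $Y=fv$ thus satisfies $T_1(\theta)Y(\theta)=\varsigma Y(\theta+\omega)$. Its second component $y$ is nonzero and solves

$$\varsigma\,[y(\theta+\omega)+y(\theta-\omega)]=(\mu+2\cos\theta)\,y(\theta).$$

Expanding $y=\sum_{k\in\mathbb Z/2}y_ke^{ik\theta}$ gives

$$y_{k+1}+y_{k-1}-2\varsigma\cos(k\omega)\,y_k=-\mu\,y_k .$$

The restriction to either integer or half-integer $k$ is a nonzero square-summable eigenvector of the Harper operator with $V=2t$. This contradicts (F4) and proves Eq. (13).

## Appendix B: The density of states for $V<2J$

Here we prove Eq. (15). Let $F(\zeta)=\int dN_J(E)/(E-\zeta)$. Since $n(r)\le2r|F(\mu+ir)|$, it suffices to show that $r|F(\mu+ir)|^2\to0$.

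By (F1), $G_J$ attains its minimum at every point of $\Sigma_J$. Hence $\operatorname{Re}F=-\partial G_J/\partial\operatorname{Re}\zeta$ has boundary value zero at each point of $\Sigma_J$ where $F$ has a finite nontangential limit, which is almost everywhere. In each gap $(E_k^-,E_k^+)$, $F$ is real and increasing. The exponential Herglotz representation then gives the standard product formula [23]

$$|F(\zeta)|^2=\frac{1}{|\zeta^2-(\max\Sigma_J)^2|}\prod_k\frac{|\zeta-x_k|^2}{|\zeta-E_k^-||\zeta-E_k^+|},\qquad x_k\in[E_k^-,E_k^+].$$

Take $\zeta=\mu+ir$, and let $r_k\ge r$ be the distance from $\zeta$ to the nearer edge of gap $k$. By (F5),

$$|F(\zeta)|^2\le C\prod_k\Big(1+\frac{Ce^{-2\kappa|k|}}{r_k}\Big).$$

Let $m$ be the largest $|k|$ with $r_k<e^{-\kappa|k|}$, attained at $k=k_0$, and set $m=0$ if there is none. The factors with $|k|>m$ have a uniformly bounded product. Along any sequence $r\to0$ on which $m$ is bounded, the other factors are bounded too, because $\mu$ is not a gap edge. Then $r|F|^2\to0$.

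It remains to treat $m\to\infty$. Since $r\le r_{k_0}<e^{-\kappa m}$, the product of $r$ and the factor $k_0$ is at most $Ce^{-\kappa m}$.

For any other $|k|\le m$, the values of $N_J$ in gaps $k$ and $k_0$ differ by at least $cm^{-p}$. By Hölder continuity these gaps are at least $cm^{-2p}$ apart, so $r_k\ge cm^{-2p}$ for large $m$. These factors contribute at most

$$\prod_k\big(1+Cm^{2p}e^{-2\kappa|k|}\big)\le e^{C\ln^2m}.$$

Therefore $r|F|^2\le Ce^{-\kappa m+C\ln^2m}\to0$, which proves Eq. (15).

## References

1. A. Yu. Kitaev, Phys.-Usp. **44**, 131 (2001).
2. O. Motrunich, K. Damle and D. A. Huse, Phys. Rev. B **63**, 224204 (2001).
3. W. DeGottardi, D. Sen and S. Vishveshwara, Phys. Rev. Lett. **110**, 146404 (2013).
4. X. Cai, L.-J. Lang, S. Chen and Y. Wang, Phys. Rev. Lett. **110**, 176403 (2013).
5. Q.-B. Zeng, B. Zhu, S. Chen, L. You and R. Lü, Phys. Rev. A **94**, 022119 (2016).
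6. X. Cai, arXiv:2103.04107.
7. S. Shahab, A. Chakrabarty and S. Datta, arXiv:2512.09676.
8. W. Caiger, F. Flicker and M.-Á. Sánchez-Martínez, arXiv:2602.02796.
9. M. Tezuka and N. Kawakami, Phys. Rev. B **85**, 140508(R) (2012).
10. H. Pan and S. Das Sarma, arXiv:2612.21053.
11. F.-M. Meng and Q.-B. Zeng, arXiv:2606.07274.
12. A. Avila, Acta Math. **215**, 1 (2015).
13. J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002); S. Jitomirskaya, D. A. Koslover and M. S. Schulteis, Ergodic Theory Dynam. Systems **29**, 1881 (2009).
14. M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
15. A. Avila and S. Jitomirskaya, Ann. of Math. **170**, 303 (2009).
16. S. Jitomirskaya, Adv. Math. **392**, 107997 (2021).
17. A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010).
18. M. Leguil, J. You, Z. Zhao and Q. Zhou, arXiv:1712.04700, Theorem 1.1.
19. Y. Liu, Q. Zhou and S. Chen, Phys. Rev. B **104**, 024201 (2021).
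20. A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).
21. B. W. Levinger, Notices Amer. Math. Soc. **17**, 260 (1970).
22. P. Deift and B. Simon, Commun. Math. Phys. **90**, 389 (1983).
23. W. Craig, Commun. Math. Phys. **126**, 379 (1989); M. Sodin and P. Yuditskii, J. Geom. Anal. **7**, 387 (1997).
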